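# The optimal volume of a local nodal domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal universal lower bound for the volume of a local nodal domain of a Laplace eigenfunction in every dimension. On smooth surfaces we remove the logarithmic loss from the known estimates. In dimension $n\ge3$ we show that the full logarithmic loss occurs, already on the round sphere. For domains that cross a ball of fixed radius we improve the known bounds by a power of the eigenvalue and find the optimal exponent. It is $1$ for $n=2$, as Mangoubi suggested, but $n-1/n$ rather than $n-1$ for $n\ge3$.

## 1. Introduction

Let $\mathcal M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$. Let $u$ be a real eigenfunction,
$$\Delta u+\mu^2u=0,\qquad \mu=\sqrt\lambda\ge2,$$
and let $B$ be an open geodesic ball of radius $r\le r_0(\mathcal M)$. A *local nodal domain* is a component $\Omega$ of $B\cap\{u\ne0\}$ that meets $\frac12B$. We call it *crossing* if its closure meets $\partial B$. Otherwise it is a whole nodal domain, and the Faber–Krahn inequality applies.

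### Previous results

Donnelly and Fefferman [DF2] asked how small $|\Omega|$ can be. Polynomial bounds were obtained in [DF2, CM, Lu]. For real analytic metrics, Mangoubi [M] proved
$$|\Omega|\ge c\,r^n(\mu\log\mu)^{1-n}\max(1,r\mu)^{1-n}.$$
For smooth surfaces he proved this with $(\log\mu)^{1/2}$ in place of $\log\mu$. His examples give sharpness up to the logarithm when $r<1/\mu$. For fixed $r$, a crossing example on the torus led him to suggest that the power $\mu^{-(2n-2)}$ might be improved to $\mu^{-(n-1)}$.

Chanillo, Logunov, Malinnikova and Mangoubi [CLMM, Theorem 1.2] later proved, even for $C^1$ metrics,
$$|\Omega|\ge c\min\Big(\mu^{-n},\ \frac{r^n}{(\mu\log\mu)^{n-1}}\Big).\tag{1}$$
They use coordinate balls, which changes only the constant. To my knowledge, (1) and Mangoubi's surface estimate are the best previous bounds, and it was not known whether a logarithm is needed.

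### New results

Constants depend only on $\mathcal M$ unless indicated otherwise.

**Theorem A.** *Let $n=2$.*

1. *Every local nodal domain satisfies $|\Omega|\ge c\min(\mu^{-2},\,r^2\mu^{-1})$.*
2. *For every $\varepsilon>0$, every crossing local nodal domain satisfies $|\Omega|\ge c_\varepsilon\, r^2\mu^{-1-\varepsilon}$.*

For $n\ge3$ put
$$r_*(\mu)=\Big(\frac{(\log\mu)^{n-1}}{\mu}\Big)^{1/n},\qquad \mathcal V(\mu,r)=\frac{r\,\min(r,r_*)^{n-1}}{(\mu\log\mu)^{n-1}}.$$
The two terms in (1) agree at $r=r_*$. For $r\ge r_*$ we have $\mathcal V=r\,\mu^{-n+1/n}(\log\mu)^{-1+1/n}$.

**Theorem B.** *Let $n\ge3$.*

1. *Every crossing local nodal domain satisfies $|\Omega|\ge c\,\mathcal V(\mu,r)$.*
2. *There are $c_0,t_0>0$ such that, for $t\ge t_0$, at most $C\mu^{n-1}e^{-ct}$ local nodal domains in $B$ satisfy $|\Omega|\le\min(c_0\mu^{-n},\,r^n(t\mu)^{1-n})$.*

Taking $t=C\log\mu$ in part 2 recovers (1).

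**Theorem C.** *Let $n\ge3$. For every $k\ge k_0(n)$ and every ball $B$ of radius $r\le r_0(n)$ on the round sphere $\mathbb S^n$, some spherical harmonic of degree $k$ has a crossing local nodal domain in $B$ with*
$$|\Omega|\le C(n)\,\mathcal V(k,r).$$

On $\mathbb S^2$, the harmonic $\operatorname{Re}(x_1+ix_2)^k$ has crossing domains of area $\asymp r^2/k$ at the pole. By [M, Proposition 7.1], some harmonic of degree $k$ on $\mathbb S^n$ has at least $ck^n$ nodal domains, hence one of volume $O(k^{-n})$. Since $\mu\asymp k$, we obtain the following.

**Corollary.** *Up to constants, the best lower bound for $|\Omega|$ valid on all closed smooth $n$-manifolds is*
$$\min\Big(\mu^{-2},\frac{r^2}{\mu}\Big)\quad(n=2),\qquad \min\Big(\mu^{-n},\frac{r^n}{(\mu\log\mu)^{n-1}}\Big)\quad(n\ge3).$$
*For crossing domains and $n\ge3$ it is $\mathcal V(\mu,r)$. None of these bounds improves for real analytic metrics.*

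The exponent in Theorem A(2) is also optimal, but I do not know whether $\varepsilon$ can be removed. Theorems A and C are the main contributions. Theorem B is a short deduction from the tools of [CLMM].

### Quoted results

Besides (1) and textbook facts, we use the following three results. Here $B'$ is a small coordinate ball.

**(D)** [DF1] $\ \sup_{2B'}|u|\le e^{C\mu}\sup_{B'}|u|$.

**(R)** [LM], [CLMM, §2.1] If $E\subset B'$ has positive measure, then
$$\sup_E|u|\ge c\,(c|E|/|B'|)^{C\mu}\sup_{B'}|u|.$$

**(G)** [CLMM, §2.2] There are $c_0,\epsilon_0,c>0$ with the following property. Suppose $G\subset B'$ is open, $u=0$ on $\partial G\cap B'$, and $|G|\le\min(c_0\mu^{-n},\epsilon^{n-1}|B'|)$ with $\epsilon\le\epsilon_0$. Then
$$\sup_{G\cap\frac12B'}|u|\le e^{-c/\epsilon}\sup_G|u|.$$

## 2. Surfaces: removing the logarithm

Write $D(x,t)$ for an open disc in $\mathbb C$, and $D_t=D(0,t)$. Potentials and solutions in Sections 2 and 3 are real, smooth and bounded.

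**Proposition 1.** *Let $N\ge1$ and let $\Delta u+Vu=0$ in $D_{11}$. Suppose that*
$$|V|\le N,\qquad \sup_{D_{11}}|u|\le e^N\sup_{D_1}|u|,\qquad u(0)>0.$$
*Then the component $G$ of $D_2\cap\{u>0\}$ containing $0$ has area at least $c/N$, where $c>0$ is absolute.*

The first two steps adapt Landis's growth lemma and Eremenko's idea [M, §6] of finding points with small gradient. The last uses a singular Carleman weight in the spirit of [DF3].

*Proof.* Normalise $\sup_{D_{11}}|u|=1$. Put $J=\lceil C_1N\rceil$ and $Q=4bJ$. The large integer $b$ will be fixed first, and then the large constant $C_1$. Suppose for a contradiction that $a:=|G|\le1/(100Q)$.

**Step 1: decay.** Suppose $w\ge0$ is continuous, and is smooth with $\Delta w\ge-\beta$ on $\{w>0\}$, where $\beta\ge0$. Then $w+\beta|z-x|^2/4$ is subharmonic, so
$$w(x)\le\frac1{\pi\rho^2}\int_{D(x,\rho)}w+\frac{\beta\rho^2}8.\tag{2}$$

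Let $v=u1_G$. For $t<2$ put $M(t)=\max_{|z|\le t}v$ and $m(t)=\max_{|z|=t}v$. Apply (2) at a maximum point of $(v-m(t))_+1_{D_t}$, with $\pi\rho^2=2a$ and $\beta=NM(t)$. This gives $M(t)-m(t)\le NaM(t)$, and hence $M(t)\le2m(t)$.

Write $M_j=M(j/Q)$. Call an integer $j\in[1,2Q-2]$ *good* if
$$|G\cap\{j-1<Q|z|<j+1\}|\le1/(2Q^2).$$
At most $4aQ^2\le Q/25$ indices are not good. For good $j$, inequality (2) with $w=v$ and $\rho=1/Q$ gives
$$M_j\le2m(j/Q)\le2\Big(\frac1{2\pi}+\frac N{8Q^2}\Big)M_{j+1}\le\frac12M_{j+1}.$$
Consequently $M_Q\le\tau:=2^{-Q/2}$.

**Step 2: almost singular points.** For good $j\le Q-2$, maximise
$$v(z)-M_Q\,(Q|z|-j-1)_+^2\qquad\text{over } Q|z|\le j+2.$$
The maximum is at least $M_{j+1}>M_j>0$, and the function is nonpositive on the outer circle. So a maximum point lies in $G\cap\{j<Q|z|<j+2\}$. At that point $|u|\le\tau$ and $|\nabla u|\le2Q\tau$.

The good multiples of $3$ give at least $Q/4$ such points, with moduli separated by $1/Q$. Keeping every $b$-th one, we obtain $z_1,\dots,z_J\in D_1$ with
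$$|z_i-z_j|\ge\frac{|i-j|}{4J},\qquad |u(z_j)|+|\nabla u(z_j)|\le3Q\tau.$$

**Step 3: propagation of smallness.** The vector $W=(\sqrt N\,u,\,2\partial u)$ satisfies $|\bar\partial W|^2\le\frac N4|W|^2$. Since $|\Delta u|\le N$, interior estimates give $\|u\|_{C^{1,3/4}(D_{10})}\le CN$. Hence $|W|\le CQ^2$ on $D_{10}$, and $|W|\le CQ^2\tau^{3/4}$ on each $D(z_j,2\tau)$.

Put $\Pi=\prod_j(z-z_j)$. On the annulus $\tau\le|z-z_j|\le2\tau$,
$$|\Pi|\ge\tau\,(j-1)!\,(J-j)!\,(8J)^{1-J}\ge C^{-J}\tau.$$
Also $|\Pi|\le2^J$ on $D_1$, and $|\Pi|\ge8^J$ outside $D_9$.

Choose a cutoff $\chi$ supported in $D_{10}\setminus\bigcup D(z_j,\tau)$ and equal to $1$ on $D_9\setminus\bigcup D(z_j,2\tau)$. We take $|\nabla\chi|\le C/\tau$ on the small annuli and $|\nabla\chi|\le C$ elsewhere. Let $\psi=N|z|^2-\log|\Pi|$, so that $\Delta\psi=4N$ on $\operatorname{supp}\chi$. For compactly supported $f$, integration by parts gives the classical inequality
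$$\int|\bar\partial f|^2e^\psi\ge\frac14\int\Delta\psi\,|f|^2e^\psi.$$
Applying it to the components of $\chi W$, we get
$$N\int\chi^2|W|^2e^\psi\le\frac N2\int\chi^2|W|^2e^\psi+\frac12\int|\nabla\chi|^2|W|^2e^\psi.$$
Absorb the first term on the right, use the bounds above, and add back the small discs. The result is
$$\int_{D_1}u^2\le CQ^4e^{100N}\big(4^{-J}+C^J\tau^{1/2}\big),$$
with $C$ absolute. Since $\tau^{1/2}=2^{-bJ}$, we can fix $b$ so that the right side is at most $C'J^4e^{100N}4^{-J}$.

On the other hand, $\sup_{D_1}|u|\ge e^{-N}$ and $|\nabla u|\le CN$ imply $\int_{D_1}u^2\ge cN^{-2}e^{-4N}$. For large $C_1$ this is a contradiction. ∎

*Proof of Theorem A(1).* Fix a finite atlas of isothermal charts and a point $x\in\Omega\cap\frac12B$. For $\ell\le cr$, the disc $D(x,11\ell)$ lies in a chart and $D(x,2\ell)\subset B$. The function $u(x+\ell z)$ solves $\Delta u+Vu=0$ in $D_{11}$, with
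$$\|V\|_{C^1}\le C\mu^2\ell^2.\tag{3}$$
Take $\ell=c\min(r,\mu^{-1/2})$. By (3) and (D), Proposition 1 applies to $u$ or $-u$ with $N=C\mu$. Thus $|\Omega|\ge c\ell^2/\mu$. ∎

## 3. Surfaces: crossing domains

For larger discs the potential is too large for Proposition 1 to be efficient. We show instead that growth is almost additive along a connected set.

The next lemma combines standard ingredients: Hörmander's commutator computation [H], and the fact that test functions with zero gradient can be disregarded (cf. [JLM]). For another recent use of limits of normalised logarithms, see [W].

**Lemma 2.** *Let $\Delta u_i+V_iu_i=0$ and $|u_i|\le1$ in $D_{11}$. Suppose $\tau_i\to\infty$ and $\|V_i\|_{C^1}=o(\tau_i^2)$. Put $\phi_i=\tau_i^{-1}\log|u_i|$. After passing to a subsequence, there is a function $\phi\le0$, subharmonic or identically $-\infty$, such that*
$$\limsup_i\max_E\phi_i\le\max_E\phi,\qquad\liminf_i\sup_G\phi_i\ge\sup_G\phi\tag{4}$$
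*for all compact $E\subset D_{11}$ and open $G\subset D_{11}$.*

*Proof.* By diagonalisation, assume that $s(D')=\lim_i\sup_{D'}\phi_i\in[-\infty,0]$ exists for every rational disc $D'\subset D_{11}$. Then $\phi(z)=\inf_{D'\ni z}s(D')$ is upper semicontinuous and satisfies (4).

*Claim: if $\psi$ is smooth, $\Delta\psi<0$, and $\phi-\psi$ has a finite local maximum at $z_0$, then $\nabla\psi(z_0)=0$.*

Suppose instead, after a rotation, that $\nabla\psi(z_0)=(p,0)$ with $p>0$. Replace $\psi$ by its second-order Taylor polynomial plus a constant and a small multiple of $|z-z_0|^2$. Then $\psi$ has constant Hessian $H$ with negative trace, and the local maximum is strict and equal to $0$.

Let $\chi$ be a cutoff supported in $D(z_0,\delta)$ and equal to $1$ near $z_0$, with $\delta$ small. Drop the index $i$, and put
$$f=\chi e^{-\tau\psi}u,\qquad P=e^{-\tau\psi}(\Delta+V)e^{\tau\psi}.$$
By (4) and interior estimates on discs of radius $1/\tau$, the $L^2$ norms satisfy $\|Pf\|\le e^{-c(\delta)\tau}$ and $\|f\|\ge e^{-o(\tau)}$. After normalising $\|f\|=1$, we therefore have $\|Pf\|\to0$.

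The symmetric and antisymmetric parts of $P$ are
$$P_s=\Delta+\tau^2|\nabla\psi|^2+V,\qquad P_a=2\tau\nabla\psi\cdot\nabla+\tau\Delta\psi.$$
Computing their commutator gives
$$\begin{aligned}\|Pf\|^2={}&\|P_sf\|^2+\|P_af\|^2-2\tau\int(\nabla\psi\cdot\nabla V)f^2\\&-4\tau\int\big[H(\nabla f,\nabla f)+\tau^2H(\nabla\psi,\nabla\psi)f^2\big].\end{aligned}\tag{5}$$
From $\langle Pf,f\rangle=\langle P_sf,f\rangle$ we get $\|\nabla f\|^2=\tau^2(p^2+O(\delta)+o(1))$. Then (5) gives $\|P_af\|^2=O(\tau^3)$, so $\|\partial_1f\|\le\tau(O(\delta)+o(1))$. Inserting both facts into (5) yields
$$\|Pf\|^2\ge4\tau^3\big(-p^2(H_{22}+H_{11})+O(\delta)+o(1)\big).$$
For small $\delta$ the right side tends to infinity. This contradiction proves the claim.

Now suppose $\phi$ is neither subharmonic nor identically $-\infty$. Then there are a closed disc and a harmonic polynomial $h$ with $\phi\le h$ on the boundary and $\phi>h$ somewhere inside. Put $\psi=h-\epsilon|z|^2$ with $\epsilon>0$ small. For every vector $p$ with $|p|\le\epsilon$, all maximum points of $\phi-\psi+p\cdot z$ on the disc are interior. By the claim they satisfy $\nabla\psi(z)=p$.

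Let $Z$ be the compact set of all these maximum points. It has positive area, because $\nabla\psi(Z)$ contains a disc. Adding the two maximality inequalities for $z,z'\in Z$ gives
$$(\nabla\psi(z)-\nabla\psi(z'))\cdot(z-z')\ge0.$$
Thus $\nabla^2\psi\ge0$ at a density point of $Z$, contradicting $\Delta\psi<0$. ∎

Define the growth exponent
$$\beta(x,\ell)=\log\frac{\sup_{D(x,11\ell)}|u|}{\sup_{D(x,\ell)}|u|}.$$

**Lemma 3.** *There is an absolute constant $C_0\ge3$ with the following property. Let $K\ge2$ be an integer, let $u\not\equiv0$ solve $\Delta u+Vu=0$ in $D_{11}$, and let $|w_j|=j/K$ for $1\le j\le K$. Then*
$$\sum_{j=1}^K\beta\Big(w_j,\frac1{4K}\Big)\le C_0(\log K)\,\beta(0,1)+C_K\big(1+\|V\|_{C^1}^{1/2}\big),$$
*where $C_K$ depends only on $K$.*

*Proof.* Otherwise, for some fixed $K$, take counterexamples with $C_K=i\to\infty$ and $\sup|u_i|=1$. Write the left side as $C_0(\log K)\tau_i$. Then Lemma 2 applies, and $\beta(0,1)\le\tau_i$ gives $\max_{\overline D_1}\phi\ge-1$. We may assume that the points converge, and we call the limits $w_j$. With $\ell=1/(4K)$, (4) gives
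$$C_0\log K\le\sum_j\Big(\max_{\overline D(w_j,12\ell)}\phi-\sup_{D(w_j,\ell/2)}\phi\Big).\tag{6}$$

By the Riesz decomposition and Harnack's inequality,
$$\phi(z)=\int_{D_5}\log|z-\zeta|\,d\sigma(\zeta)+h(z),$$
where $\sigma\ge0$, $\sigma(D_5)\le C$, and $|\nabla h|\le C$ on $D_4$. Bound each supremum in (6) below by the mean over the circle of radius $\ell/4$. The $j$-th term is then at most
$$\frac CK+\int\log\frac{|w_j-\zeta|+12\ell}{\max(|w_j-\zeta|,\ell/4)}\,d\sigma(\zeta)\le\frac CK+C\int\frac{d\sigma(\zeta)}{1+\big|j-K|\zeta|\big|}.$$
The sum over $j$ is at most $C\log K$ with $C$ absolute. This contradicts (6) if $C_0$ is large. ∎

*Proof of Theorem A(2).* Start with $x\in\Omega\cap\frac12B$ and $\ell_0=cr\le1$, as in the proof of part 1. Put $\ell_s=\ell_0(4K)^{-s}$.

Suppose $y\in\Omega$ and $D(y,2\ell_s)\subset B$. Since $\Omega$ is connected and crossing, it contains points $w_1,\dots,w_K$ with $|w_j-y|=j\ell_s/K$. The discs $D(w_j,2\ell_{s+1})$ are disjoint and lie in $D(y,2\ell_s)$. Iterating from $x$, we obtain at generation $s$ a family of $K^s$ disjoint discs $D(y,2\ell_s)$ centred in $\Omega$.

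Let $b_s$ be the sum of $\beta(y,\ell_s)$ over generation $s$. Stop at the first $S\ge0$ with $\mu\ell_S\le1$, so that $(4K)^S\le4K\mu$. Put $\Gamma=C_0\log K\ge2$. By (D), (3) and Lemma 3,
$$b_0\le C\mu,\qquad b_{s+1}\le\Gamma b_s+C_KK^s\mu\ell_s\le\Gamma b_s+C_K\mu\quad(s<S).$$
Hence $K^S+b_S\le C_K\Gamma^S\mu$.

By Proposition 1, each disc of generation $S$ contains a part of $\Omega$ of area at least $c\ell_S^2/(1+\beta(y,\ell_S))$. The Cauchy–Schwarz inequality now gives
$$|\Omega|\ge\frac{c\,\ell_S^2K^{2S}}{K^S+b_S}\ge\frac{c_K\,r^2}{(16\Gamma)^S\mu}.$$
To finish, choose $K$ with $16\Gamma\le(4K)^\varepsilon$. ∎

## 4. Proof of Theorem B

**Part 1.** We use the layering argument of [M, §4.1], at scale $r_*$ instead of $1/\mu$. Let $\rho=\min(r,r_*)/4$. For $1\le j\le\lfloor r/(4\rho)\rfloor$, choose $x_j\in\Omega$ at distance $r/2+(2j-1)\rho$ from the centre of $B$. The balls $B(x_j,\rho)$ are disjoint and lie in $B$. By (1), each contains a part of $\Omega$ of volume at least $c\rho^n(\mu\log\mu)^{1-n}$. Summing over $j$ proves the bound.

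**Part 2.** We follow Nazarov's counting argument [CLMM, §3.2], keeping track of $t$. For each domain $\Omega_i$ in question choose $x_i\in\Omega_i\cap\frac12B$. Let $B_{i,j}\subset B$ be the coordinate ball with centre $x_i$ and radius $c2^{-j}r$.

With $\epsilon=C/(t\mu)$ we have $|\Omega_i|\le\epsilon^{n-1}|B_{i,0}|$. Since $\Omega_i$ is open, there is a first index $j(i)\ge1$ with
$$|\Omega_i\cap B_{i,j(i)}|>\epsilon^{n-1}|B_{i,j(i)}|.$$
Let $m_j$ be the number of $i$ with $j(i)=j$, and let $E_j$ be the union of the corresponding disjoint sets $\Omega_i\cap B_{i,j}$.

Applying (G) $j$ times gives $\sup_{E_j}|u|\le e^{-cjt\mu}\sup_B|u|$. By (R), applied in a coordinate ball of radius $Cr$ containing $B$, we get $|E_j|\le Cr^ne^{-c'jt}$. Therefore
$$m_j\le C(t\mu)^{n-1}2^{jn}e^{-c'jt}.$$
For $t\ge t_0$, summing over $j\ge1$ proves the assertion. ∎

## 5. Spherical harmonics with a prescribed nodal tube

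From now on $n\ge3$, and constants depend only on $n$.

The construction rests on one observation. Along the curve $x=h(z)\approx e^{L(z-2)}$, $|z|\le1$, the monomial $x^N$ grows like $e^{NLz}$. For $L\asymp\log N$ this is the growth rate needed in a nodal tube of radius $1/(N\log N)$. The monomial varies too fast across the curve. We correct this, at a small cost in degree, by truncating the binomial expansion of $h^N=(x-(x-h))^N$.

Put $\varrho=\tan r$ and $\nu=k\varrho$. Write $X=(z,x,v,y)\in\mathbb R^n$, where $v\in\mathbb R^{n-3}$ is absent if $n=3$. After a rotation, the map $X\mapsto(1,\varrho X)/|(1,\varrho X)|$ sends the unit ball onto $B$, with Jacobian at most $\varrho^n$.

For $w\in\mathbb C^{n-1}$, let
$$\mathcal J(w)=\sum_{j\ge0}c_j(w\cdot w)^j$$
be the mean of $\cos(w\cdot e)$ over $e\in\mathbb S^{n-2}$. This Bessel function satisfies $\Delta\mathcal J=-\mathcal J$ and $\mathcal J(0)=1$, and it changes sign. Fix $R>0$ and $\delta_0\in(0,\frac14]$ such that $\mathcal J=-4\delta_0$ on the real sphere $|w|=R$. Put $A=R(1+2\sqrt n)$.

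**Lemma 4.** *There is $\epsilon=\epsilon(n)>0$ with the following property. Let $r\le\epsilon$, and let $N,d\ge1/\epsilon$ be integers. Let $h,q$ be real polynomials, positive on $[-1,1]$, with $\deg h\ge1$ and*
$$N+2d\deg h+\deg q\le k.\tag{7}$$
*Let $\omega\ge0$ be continuous on $[-1,1]$, and put $\kappa=\sqrt{\nu^2+\omega^2}$ and $F=h^Nq$. Suppose that for each $z\in[-1,1]$ there is $\alpha\in[0,1]$ such that, on the complex disc $|\zeta-z|\le3A/\kappa(z)$,*

- **(a)** $|h(\zeta)|+|h'(\zeta)|\le\epsilon$;
- **(b)** $N\le\epsilon\,d\,\kappa(z)\,|h(\zeta)|$;
- **(c)** $\big|F(\zeta)/F(z)-\alpha e^{\omega(z)(\zeta-z)}-(1-\alpha)e^{-\omega(z)(\zeta-z)}\big|\le\epsilon$.

*Then some spherical harmonic of degree $k$ has a crossing local nodal domain in $B$ with*
$$|\Omega|\le Cr^n\int_{-1}^1\kappa(z)^{1-n}\,dz.$$

*Proof.* Fix $j_0$ so that $\mathcal J_0=\sum_{j\le j_0}c_j(w\cdot w)^j$ differs from $\mathcal J$ by at most $\delta_0e^{-2A}$ on the polydisc of radius $A$. In this proof $o(1)$ tends to zero with $\epsilon$, uniformly in all other data.

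**Step 1: the polynomial.** Put $N'=N-2j_0$. For $j\le j_0$ we can write
$$(\partial_z^2+\nu^2)^jF=h^{N'}q_j,\qquad\deg q_j\le\deg q+2j_0\deg h.$$
With $s=x-h(z)$, define
$$\Phi=\sum_{i=0}^{\min(d,N')}\binom{N'}i x^{N'-i}(-s)^i,\qquad p(z,x,v)=\Phi\sum_{j\le j_0}c_j(s^2+v\cdot v)^jq_j(z).$$
For small $\epsilon$ we have $d\ge4j_0$, so (7) gives $\deg p\le k$.

Let $P(t,Y)=t^kp(Y/(\varrho t))$ for $Y\in\mathbb R^{n-1}$, and set
$$U(t,Y,y)=\sum_{j\ge0}\frac{(-1)^jy^{2j}}{(2j)!}\,\Delta_{t,Y}^jP(t,Y).\tag{8}$$
This is a real harmonic polynomial on $\mathbb R^{n+1}$, homogeneous of degree $k$ and even in $y$.

**Step 2: the local form of $p$.** Fix $z\in[-1,1]$. Write $\gamma=(z,h(z),0)\in\mathbb R^{n-1}$, $\kappa=\kappa(z)$, $\omega=\omega(z)$, $\sigma=\nu/\kappa$, and
$$f(\xi_1)=\alpha e^{\omega\xi_1/\kappa}+(1-\alpha)e^{-\omega\xi_1/\kappa}.$$
Then $f(0)=1$ and $f''+\sigma^2f=f$.

Evaluate $p$ at $\gamma+\xi/\kappa$, where $\xi\in\mathbb C^{n-1}$ and $|\xi_i|\le2A$. Put $\zeta=z+\xi_1/\kappa$. By (a), $\kappa s=\xi_2+o(1)$, so $|s|\le3A/\kappa$. Since $h(\zeta)=x-s$, the binomial theorem and (b) give
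$$|\Phi-h(\zeta)^{N'}|\le2^{-d}(|x|+2|s|)^{N'}\le2^{-d}(|h(\zeta)|+3|s|)^{N'}\le2^{-d}e^{9A\epsilon d}\,|h(\zeta)|^{N'}.$$
Thus $\Phi=h(\zeta)^{N'}(1+o(1))$. By (c) and Cauchy's estimates,
$$\kappa^{-2j}\big((\partial_z^2+\nu^2)^jF\big)(\zeta)/F(z)=f(\xi_1)+o(1)\qquad(j\le j_0).$$
Combining these facts gives
$$p(\gamma+\xi/\kappa)/F(z)=f(\xi_1)\,\mathcal J_0(\xi_2,\dots,\xi_{n-1},0)+o(1).\tag{9}$$

**Step 3: the local form of $U$.** Consider
$$E(a,\xi,\xi_n)=\frac{U\big((1,\varrho\gamma,0)+\frac\varrho\kappa(a,\xi,\xi_n)\big)}{F(z)}-e^{\sigma a}f(\xi_1)\,\mathcal J(\xi_2,\dots,\xi_n).$$
Both terms are entire, harmonic, and even in $\xi_n$. At $\xi_n=0$ the first term equals
$$\Big(1+\frac{\sigma a}k\Big)^k\,\frac{p(\gamma+\xi'/\kappa)}{F(z)},\qquad\xi'=\frac{\xi-\varrho a\gamma}{1+\sigma a/k}.$$
On the polydisc $|a|,|\xi_i|\le A$ we have $\xi'=\xi+o(1)$. So (9) gives $|E(a,\xi,0)|\le\delta_0+o(1)\le2\delta_0$ there.

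The function $E$ is recovered from its restriction to $\xi_n=0$ by the series in (8). On the polydisc of radius $R$, Cauchy's estimates give
$$|\Delta_{a,\xi}^jE(a,\xi,0)|\le2\delta_0\,n^j(2j)!\,(A-R)^{-2j}.$$
Hence $|E|\le2\delta_0\sum_j4^{-j}<3\delta_0$ when all variables have modulus at most $R$.

**Step 4: the nodal domain.** Take $a=\xi_1=0$ in Step 3. It follows that $U(1,\varrho X)$ is positive on the curve $X=(z,h(z),0,0)$, $|z|\le1$, and negative on the lateral boundary of the tube
$$\big\{X:\ |z|<1,\ \ |(x-h(z),v,y)|<R/\kappa(z)\big\}.$$
Let $\Omega$ be the component of its positivity set in $\{|X|<1\}$ that contains $(0,h(0),0,0)$. By (a), this point corresponds to a point of $\frac12B$. The curve leaves the unit ball, so $\Omega$ is crossing. Finally, $\Omega$ lies in the tube, which gives the volume bound. ∎

## 6. Proof of Theorem C for $r\le r_*(k)$

Take
$$N=\lfloor k/2\rfloor,\qquad L=\lfloor\tfrac1{10}\log N\rfloor,\qquad d=\lceil\sqrt N\rceil,$$
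$$h(z)=e^{-2L}(1+z/L)^{L^2},\qquad q=1,\qquad\omega=NL.$$
Condition (7) holds for large $k$. On the discs in Lemma 4,
$$|h(\zeta)|\asymp e^{L(z-2)},\qquad\frac{h'(\zeta)}{h(\zeta)}=\frac L{1+\zeta/L}.$$
The three hypotheses follow for large $k$:

- $|h|+|h'|\le CLe^{-L}$, which gives (a).
- $N/(\kappa|h|)\le Ce^{3L}\le CN^{3/10}$, which gives (b).
- $F'/F=\omega(1+O(1/L))$, which gives (c) with $\alpha=1$.

Lemma 4 yields $|\Omega|\le Cr^n(k\log k)^{1-n}$, as required. ∎

## 7. Proof of Theorem C for $r_*(k)\le r\le r_0$

We now let $h$ oscillate about $r/r_*$ times. The domain becomes a string of beads of diameter about $1/k$, joined by much thinner tubes. The beads sit at the maxima of $h$. The factor $q$ prevents beads from forming at the minima, where (b) would fail.

**Parameters.** Let $\eta>0$ be a small constant, to be chosen in terms of $n$. The constants $c,C$ below do not depend on $\eta$. The notation $o(1)$ refers to $k\to\infty$ with $\eta$ fixed, uniformly in $r$. Put
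$$N=\lfloor k/2\rfloor,\qquad L=\frac{\log N}{100n},\qquad\Lambda=NL,\qquad K=\lceil\nu\Lambda^{-(n-1)/n}\rceil,$$
$$\tau=K/\nu,\qquad b=\lceil N^{1/(4n)}\rceil,\qquad\delta=\sqrt b\,\tau.$$
Let $m$ be an odd integer nearest to $\eta\Lambda^{(n-2)/n}$. Since $r\ge r_*(k)$, we have $\nu\ge\Lambda^{(n-1)/n}$. For large $k$ it follows that
$$\tau\asymp\Lambda^{-(n-1)/n},\qquad\Lambda m\tau^2\asymp\eta,\qquad e^{\pi L}\le\sqrt b\le\Lambda\tau.\tag{10}$$
Moreover, $m\tau$, $b\tau$, $bK/k$ and $Le^{\pi L}/\sqrt m$ are all $o(1)$.

**A trigonometric polynomial.** Extend $g_0(\theta)=e^{-L|\theta|}$ periodically from $[-\pi,\pi]$. By Jackson's theorem there is an even real trigonometric polynomial $g_1$ of degree at most $\sqrt m$ with $|g_1-g_0|\le CL/\sqrt m$. By Bernstein's inequality,
$$g_1(\theta+t)=g_0(\theta)(1+o(1))\qquad(\theta\in\mathbb R,\ t\in\mathbb C,\ |t|\le1/m).$$

Let $T_m$ be the Chebyshev polynomial, so that $T_m(s)=\pm\sin(m\arcsin s)$. Then
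$$S(x)=\int_0^x\frac{T_m(s)^2}{ms^2}\,ds$$
is an odd polynomial of degree $2m-1$, and $S(x)\asymp\min(1,mx)$ on $[0,1]$. Define
$$g(\theta)=e^{-\pi L}+L\int_\theta^\pi S(\sin t)\,g_1(t)\,dt.$$
This is an even trigonometric polynomial of degree at most $3m$. On $[0,\pi]$ it satisfies
$$g\asymp g_0,\qquad-g'/g\asymp L\min(1,m\sin\theta).$$
For the lower bound on $g$, use the first term if $\theta\ge\pi-1/L$, and otherwise integrate over $[\theta,\theta+1/L]$.

Bernstein's inequality also bounds $S(\sin(\theta+t))$ by a constant for complex $|t|\le1/m$. So $|g'(\theta+t)|\le CLg(\theta)$ there. Integration and Cauchy's estimates then give, for complex $|t|\le1/(2m)$,
$$|g(\theta+t)|\asymp g(\theta),\quad|(\log g)'(\theta+t)|\le CL,\quad|(\log g)''(\theta+t)|\le CLm.\tag{11}$$

**The data for Lemma 4.** Let $\theta(z)=2K\arccos(z/2)$. On the complex disc $|z|\le3/2$ we have $|\theta'|\asymp K$ and $|\theta''|\le CK$. Set
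$$h=\frac{\eta\,g(\theta)}{KL},\qquad w=\cos\frac\theta2=T_K(z/2),\qquad q=(w+\delta)^{2b}+(w-\delta)^{2b},$$
$$\omega=\frac{N|h'|}h+\frac{2b|w'|}{|w|+\delta},\qquad d=\lceil\eta^{-3}\Lambda\tau\rceil.$$
Both $h$ and $q$ are polynomials in $z$, positive on $[-1,1]$. Their degrees satisfy $\deg h\le6Km$ and $\deg q=2bK=o(k)$. By (10),
$$d\deg h\le C\eta^{-3}\nu\Lambda m\tau^2\le C\eta^{-2}k\tan r.$$
So (7) holds if $r_0\le c\eta^2$.

Fix $z\in[-1,1]$, and let $\vartheta\in[0,\pi]$ be the distance from $\theta(z)$ to $\pi+2\pi\mathbb Z$. Both $h$ and $|w|=\sin(\vartheta/2)$ are increasing functions of $\vartheta$. At $z$ we have
$$\frac{N|h'|}h\asymp K\Lambda\min(1,m\sin\vartheta),\qquad\kappa\ge\frac{c\,bK}{|w|+\delta}.\tag{12}$$
For the second estimate, use $|w'|\asymp K$ if $|w|\le\frac12$, and $\kappa\ge\nu\ge bK$ otherwise.

On the disc $|\zeta-z|\le3A/\kappa$ we have $|\theta(\zeta)-\theta(z)|\le CK/\kappa\le C\tau=o(1/m)$. Thus (11) applies throughout the disc.

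**Condition (a).** By (11), $|h|+|h'|\le C\eta$ on the disc.

**Condition (b).** We claim that $\kappa\,g(\theta(z))\ge c\eta\nu$. If $\vartheta\ge\pi-1/m$, this holds because $g\asymp1$. Otherwise, since $g\ge e^{-\pi L}\ge b^{-1/2}$, it suffices to show $\kappa\ge c\eta\sqrt b\,\nu$. This follows from (10) and (12):

- If $1/m\le\vartheta\le\pi-1/m$, then $\kappa/\nu\ge c\Lambda\tau\ge c\sqrt b$.
- If $\delta\le\vartheta\le1/m$, then $\kappa/\nu\ge c\tau\Lambda m\delta\ge c\eta\sqrt b$.
- If $\vartheta\le\delta$, then $\kappa/\nu\ge cb\tau/\delta=c\sqrt b$.

Therefore $N/(\kappa|h(\zeta)|)\le C\eta^{-2}\Lambda\tau\le C\eta d$ on the disc.

**Condition (c).** Replacing $w$ by $-w$ does not change $q$, so assume $w(z)\ge0$. Put
$$F_+=h^N(w+\delta)^{2b},\qquad Y=w/\delta,\qquad G=\Big(\frac{Y-1}{Y+1}\Big)^{2b}.$$
Then $F=F_+(1+G)$ and $0\le G(z)\le1$. Since $h'(z)w'(z)\ge0$, the number $\omega_+=F_+'(z)/F_+(z)$ equals $\pm\omega(z)$.

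By (12), on the disc,
$$|Y(\zeta)-Y(z)|\le\frac{CK}{\kappa\delta}\le\frac{C(Y(z)+1)}b.\tag{13}$$
Using (10)–(13), we obtain
$$|(\log F_+)''(\zeta)|\le CK^2\Lambda m+\frac{CbK^2}{(w(z)+\delta)^2}\le C(\eta+b^{-1})\kappa^2.$$
Hence
$$F_+(\zeta)/F_+(z)=e^{\omega_+(\zeta-z)}+O(\eta)+o(1).$$

It remains to treat the factor $1+G$. The derivative of $\log G$ with respect to $Y$ is $4b/(Y^2-1)$. There are three cases.

*Case 1: $Y(z)\ge\sqrt b$.* By (13), $G(\zeta)=G(z)(1+O(b^{-1/2}))$.

*Case 2: $b^{-1/2}\le Y(z)\le\sqrt b$.* By (13), $|(Y-1)/(Y+1)|\le1-b^{-1/2}+O(1/b)$ on the disc. So $G=o(1)$ there.

In both of these cases $F(\zeta)/F(z)=e^{\omega_+(\zeta-z)}+O(\eta)+o(1)$.

*Case 3: $Y(z)\le b^{-1/2}$.* Here $\vartheta\le C\tau$. So $N|h'(z)|/h(z)\le C\nu$, whereas $2b|Y'(z)|\asymp\sqrt b\,\nu$. Thus $\omega_+=2bY'(z)(1+o(1))$. On the disc, $Y=o(1)$ and $Y'(\zeta)=Y'(z)(1+O(\tau))$. Therefore $(\log G)'(\zeta)=-2\omega_+(1+o(1))$, and
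$$\frac{F(\zeta)}{F(z)}=\frac{e^{\omega_+(\zeta-z)}+G(z)\,e^{-\omega_+(\zeta-z)}}{1+G(z)}+O(\eta)+o(1).$$

Now choose $\eta$ small, then $r_0$ small, then $k_0$ large. All hypotheses of Lemma 4 hold.

**The volume.** As $z$ ranges over $[-1,1]$, $\vartheta$ covers $[0,\pi]$ at most $CK$ times, with speed comparable to $K$. By (12), (10) and $n\ge3$,
$$\begin{aligned}\int_{-1}^1\kappa^{1-n}\,dz&\le C\int_0^\pi\big(\nu+K\Lambda\min(1,m\sin\vartheta)\big)^{1-n}\,d\vartheta\\&\le C(K\Lambda)^{1-n}+\frac{C\nu^{2-n}}{K\Lambda m}\le C\eta^{-1}\nu^{1-n}\tau.\end{aligned}$$
Since $\eta$ depends only on $n$, Lemma 4 gives
$$|\Omega|\le C(n)\,r\,k^{1-n}(k\log k)^{-(n-1)/n}=C(n)\,\mathcal V(k,r).$$
This completes the proof of Theorem C. ∎
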